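\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\G{\mathcal{G}}
\def\one{\mathbf{1}}
\def\ep{\epsilon}
\def\de{\delta}
\def\la{\lambda}
\def\ka{\kappa}

\begin{document}

\title{Existence, Uniqueness and Stability of Transition Fronts for Nonlocal Dispersal in Space Heterogeneous Ignition Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study $u_t=Lu+f(x,u)$ on the line. The dispersal operator $L$ may be a symmetric convolution operator, a fractional Laplacian, the Laplacian, or a sum of these. The reaction $f$ is of ignition type, and no periodicity, smallness or continuity is required of its dependence on $x$. We prove that a transition front exists if and only if the jump kernel of $L$ has a finite first moment at infinity. The front is then unique up to time shifts, and every front-like solution converges to it in shape, with no condition on the decay rate of the initial data. Solutions with step-like data converge to a fixed time shift of the front if the kernel has a finite second moment, and fall infinitely far behind it otherwise. In stationary ergodic media, all front-like solutions have the same deterministic speed.

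\tableofcontents

\section{Introduction}

The equation
\begin{equation}\label{classical}
u_t=u_{xx}+f(x,u),\quad x\in\R,
\end{equation}
with a reaction of ignition type describes a flame in a medium whose properties change from place to place. In a general medium the role of traveling waves is taken by transition fronts (see \cite{BH}). For $f(x,u)=a(x)g(u)$, such fronts were constructed by Mellet, Roquejoffre and Sire \cite{MRS1} and by Nolen and Ryzhik \cite{NR}, and their uniqueness and stability were proven in \cite{MNRR}. Zlato\v{s} \cite{Z1,Z2} extended this theory to all pure ignition reactions: there is a unique front up to time shifts, and it attracts the solutions with exponentially decaying front-like data.

Long range dispersal leads to the equation
\begin{equation}\label{main}
u_t=Lu+f(x,u),\qquad Lu(x)=\alpha u_{xx}(x)+{\rm p.v.}\int_\R[u(x+y)-u(x)]J(y)dy .
\end{equation}
The basic examples are $Lu=J\ast u-u$ and $L=-(-\partial_{xx})^s$. In homogeneous media, ignition traveling waves were obtained in \cite{Cov} for the former and in \cite{MRS2} for the latter with $s>\frac12$. Bouin and Coville \cite{BC} proved their existence and uniqueness for general kernels with a first moment at infinity. For $s\le\frac12$ there are no traveling waves \cite{GH}; see \cite{BCL,ZZ} for the acceleration of solutions.

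Much less is known in general heterogeneous media. W. Shen and Z. Shen \cite{SS} proved the space regularity of transition fronts of $u_t=J\ast u-u+f(t,x,u)$ as a first step toward their uniqueness, stability and asymptotic speeds. They pursued these questions in time heterogeneous media of ignition type \cite{SS1,SS2} and of bistable type \cite{SS3}, for exponentially decaying kernels. In space heterogeneous media, Lim and Zlato\v{s} \cite{LZ} constructed fronts for Fisher-KPP reactions. For ignition reactions with a general dependence on $x$, we know of no existence or uniqueness result for any nonlocal $L$. The purpose of this paper is to settle these questions, together with stability, under sharp conditions on the kernel.

We make two hypotheses.

\begin{itemize}
\item[\bf(H1)] $\alpha\ge0$, $J:\R\to[0,\infty)$ is even and Borel, $\int_\R\min\{1,y^2\}J(y)dy<\infty$, and $\alpha+\int_\R J>0$.

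\item[\bf(H2)] $f:\R\times[0,1]\to[0,\infty)$ is Borel, and is Lipschitz in $u$ with a constant $K\ge1$. There are numbers $0<\theta_0\le\theta_1<\theta_2<1$ and a Borel function $\theta:\R\to[\theta_0,\theta_1]$ such that:
\begin{itemize}
\item $f(x,u)=0$ for $u\in[0,\theta(x)]\cup\{1\}$;
\item for each $\eta>0$ there is $\gamma(\eta)\in(0,K]$ with $f(x,u)\ge\gamma(\eta)(1-u)$ for $\theta(x)+\eta\le u\le1$;
\item there is $\beta>0$ with $f(x,u)-f(x,v)\le-\beta(u-v)$ for $\theta_2\le v\le u\le1$.
\end{itemize}
\end{itemize}

An example is $f(x,u)=a(x)(u-\theta(x))^+(1-u)$, where $a$ is any Borel function lying between two positive constants. We put $f(x,u)=0$ for $u\notin[0,1]$.

Let $P_t=e^{tL}$, write $u(t)=u(t,\cdot)$, and let $\|\cdot\|$ be the supremum norm. A \emph{solution} of \eqref{main} is a Borel function, bounded on bounded time intervals, such that
\begin{equation}\label{duhamel}
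u(t)=P_{t-t_0}u(t_0)+\int_{t_0}^tP_{t-r}f(\cdot,u(r))dr
\end{equation}
at every $x$ and for all $t_0<t$ in its time interval. For $Lu=J\ast u-u$ this is the usual pointwise notion. By Picard iteration, each bounded Borel initial function gives a unique solution.

\begin{defn}
A solution $u:\R\times\R\to[0,1]$ of \eqref{main} is a \emph{transition front} if there is an \emph{interface location function} $X:\R\to\R$ for which $u(t,X(t)+y)$ tends to $1$ as $y\to-\infty$ and to $0$ as $y\to\infty$, uniformly in $t\in\R$.
\end{defn}

Our first result gives the exact condition for existence, and it gives uniqueness among all transition fronts.

\begin{thm}\label{thm1}
Suppose (H1) and (H2). Then \eqref{main} has a transition front if and only if
\begin{equation}\label{moment}
\int_{|y|>1}|y|J(y)dy<\infty .
\end{equation}
In that case there is a transition front $w$ such that the transition fronts of \eqref{main} are exactly the functions $w(t+\tau,x)$, $\tau\in\R$. It is strictly increasing and uniformly Lipschitz in $t$, and it has a Lipschitz interface location function $X$ with $0<c\le\dot X\le C_1<\infty$ a.e.
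\end{thm}

When the hypotheses of \cite[Theorem 1.2]{SS} hold as well, that theorem shows that $w$ is $C^1$ in $x$. Under (H1) and (H2) alone, $w$ need not be continuous in $x$.

We call a Borel function $u_0:\R\to[0,1]$ \emph{front-like} if
\[
\liminf_{x\to-\infty}u_0(x)>\theta_1\quad\text{and}\quad\lim_{x\to\infty}u_0(x)=0 .
\]

\begin{thm}\label{thm2}
Suppose (H1), (H2) and \eqref{moment}. Let $u$ be the solution with $u(0)=u_0$, where $0\le u_0\le1$.
\begin{itemize}
\item[\rm(i)] There are $\de_0,C_0>0$, independent of $u_0$, such that $\|u_0-w(s)\|\le\de\le\de_0$ for some $s$ implies $\inf_\tau\|u(t)-w(\tau)\|\le C_0\de$ for all $t\ge0$.
\item[\rm(ii)] If $u_0$ is front-like, there is a function $\sigma(t)=o(t)$ such that
\begin{equation}\label{shape}
\lim_{t\to\infty}\|u(t)-w(t+\sigma(t))\|=0 .
\end{equation}
\end{itemize}
\end{thm}

The stability results of \cite{MNRR,Z1,Z2,SS2} concern exponentially decaying perturbations. Theorem \ref{thm2} needs no decay rate, so it goes beyond those of \cite{MNRR,Z1,Z2} in this respect even for \eqref{classical}. The next result decides whether $\sigma(t)$ can be taken constant.

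\begin{thm}\label{thm3}
Suppose (H1), (H2) and \eqref{moment}. Let $u_0$ be front-like with $\int_0^\infty\sup_{y\ge x}u_0(y)\,dx<\infty$, and let $\sigma$ be as in \eqref{shape}.
\begin{itemize}
\item[\rm(i)] If $\int_\R y^2J(y)dy<\infty$, then $\|u(t)-w(t+\tau)\|\to0$ as $t\to\infty$ for some $\tau\in\R$.
\item[\rm(ii)] If $\int_\R y^2J(y)dy=\infty$, then $\sigma(t)\to-\infty$ as $t\to\infty$.
\end{itemize}
\end{thm}

For example, let $L=-(-\partial_{xx})^s$. Fronts exist exactly when $s>\frac12$. For $\frac12<s<1$, the solution with Heaviside data takes the shape of the front but is eventually overtaken by each of its time shifts. We have not found Theorem \ref{thm3} in the literature even for $f$ independent of $x$.

As in the local case \cite{NR,Z2}, uniqueness yields asymptotic speeds.

\begin{cor}\label{cor}
Suppose (H1) and \eqref{moment}. Let $(\pi_y)_{y\in\R}$ be an ergodic group of measure preserving transformations of a probability space $\Omega$. Let $f(x,u,\omega)$ be jointly measurable, with $f(x+y,u,\omega)=f(x,u,\pi_y\omega)$, and satisfy (H2) with $K,\theta_0,\theta_1,\theta_2,\gamma,\beta$ independent of $\omega$. Then there is $c^*\in(0,\infty)$ such that, almost surely, for all front-like $u_0$ and all $\ep>0$,
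\[
\lim_{t\to\infty}\inf_{x\le(c^*-\ep)t}u(t,x)=1\quad\text{and}\quad\lim_{t\to\infty}\sup_{x\ge(c^*+\ep)t}u(t,x)=0 .
\]
\end{cor}

We comment on the proofs. From Zlato\v{s} \cite{Z1,Z2} we take the plan of approximating the front by time increasing solutions and comparing their leading edge with the ignited region. Recurrence of the underlying process also lies behind his results in \cite{Z3}. His exponential barriers are not available here, and we use the law of large numbers in their place.

For uniqueness and stability we use barriers of the form ``shifted front plus error'', which go back to Fife and McLeod \cite{FM}, and the squeezing idea of Chen \cite{Ch}. In its usual form this method needs errors that are integrable in time, so that two solutions stay at a bounded distance. Theorem \ref{thm3}(ii) shows that this fails in our setting. We argue instead as follows. The time differences of $w$ have an integrable envelope (Theorem \ref{envelope}). Hence each squeezing step creates an error whose total future effect is a small fraction of the gain from that step. When the barriers are far apart, we show that at each location at least one of them makes a definite gain as it passes (Theorem \ref{squeeze}).

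Section \ref{s2} contains ignition and propagation estimates. Section \ref{s3} treats existence and nonexistence, and Section \ref{s4} the time differences of the front. In Section \ref{s5} we prove the squeezing theorem. Theorems \ref{thm1} and \ref{thm2} are completed in Section \ref{s6}. Theorem \ref{thm3} and Corollary \ref{cor} are proven in Section \ref{s7}. Appendix \ref{app} collects the facts about L\'evy processes that we use.

\section{Ignition and propagation estimates}\label{s2}

We assume (H1) and (H2) from now on. Let $(S_t)_{t\ge0}$ be the symmetric L\'evy process with generator $L$ and $S_0=0$, so that $P_tv(x)=\E v(x+S_t)$. By Lemma \ref{A1}, the law of $S_t$ is $e^{-\la t}\de_{\{0\}}+p_t(x)dx$ for some $\la\in(0,\infty]$, and for each $R\ge1$ there is $k_R>0$ with
\begin{equation}\label{minor}
p_t\ge k_R\quad\text{a.e. on }[-R,R],\quad t\in[1,R].
\end{equation}
For $b>0$ and $y\in\R$ we set
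\[
\rho_b(y)=\P\Big(\inf_{r\ge0}(S_r+br)\le-y\Big).
\]

If $q$ is bounded and Borel, $v$ solves $v_t=Lv+qv$ on $[t_0,t]$, and $\zeta\le t-t_0$ is a stopping time, then
\begin{equation}\label{FK}
v(t,x)=\E\Big[v(t-\zeta,x+S_\zeta)\exp\int_0^\zeta q(t-r,x+S_r)dr\Big].
\end{equation}
For $\zeta=t-t_0$ this is the Feynman-Kac formula. The general case follows from it by the strong Markov property, so no continuity of $v$ is needed.

The difference $v$ of two solutions of \eqref{main} solves such an equation with $|q|\le K$. Hence
\begin{equation}\label{comp}
v(t_0)\ge0\quad\Longrightarrow\quad e^{-Kr}P_rv(t_0)\le v(t_0+r)\le e^{Kr}P_rv(t_0),\quad r\ge0 .
\end{equation}
The same formula with a source term gives comparison with subsolutions. If $0\le u\le1$ is a solution, we also apply \eqref{FK} to $v=u$, with $q=f/u\ge0$, and to $v=1-u$, with $q=-f/(1-u)\le0$. In the latter case we put $q=-K$ where $u=1$. Then $q=0$ where $u\le\theta_0$, $q\le-\gamma(\eta)$ where $u\ge\theta(x)+\eta$, and $q\le-\beta$ where $u\ge\theta_2$.

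In the rest of this section we assume \eqref{moment}, and solutions take values in $[0,1]$. Unless other arguments are named, constants depend only on $L$ and on $K,\theta_0,\theta_1,\theta_2,\gamma,\beta$.

\begin{lem}\label{ignite}
For all $\eta,\ep,R>0$ there is $T$ with the following property. Let $u$ be a solution on $[t_0,\infty)$ that is nondecreasing in $t$. If
\[
E=\{y\in[x_0-R,x_0+R]:u(t_0,y)\ge\theta(y)+\eta\}
\]
has measure at least $\eta$, then $u(t,x)\ge1-\ep$ for $|x-x_0|\le R$ and $t\ge t_0+T$.
\end{lem}
\begin{proof}
By monotonicity, $u(t,y)\ge\theta(y)+\eta$ for $y\in E$ and $t\ge t_0$. So \eqref{FK} gives
\[
1-u(t_0+T,x)\le\E\exp\Big(-\gamma(\eta)\int_0^T\one_E(x+S_r)dr\Big),
\]
and Lemma \ref{A2} applies.
\end{proof}

In particular, there is $T_0$ such that $u(t_0)\ge\theta_2$ on $[x_0-1,x_0+1]$ implies $u(t_0+T_0)\ge\theta_2$ on $[x_0-2,x_0+2]$. Put $c=1/T_0$. By iteration, every time nondecreasing solution satisfies
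\begin{equation}\label{spread}
u(t_0)\ge\theta_2\text{ on }[x_0-1,x_0+1]\quad\Longrightarrow\quad u(t,x)\ge\theta_2\text{ for }|x-x_0|\le c(t-t_0).
\end{equation}

The next lemma provides such solutions. For the fractional Laplacian, a different construction is given in \cite{ZZ}.

\begin{lem}\label{seed}
There is a Borel function $V\ge0$, vanishing outside an interval $[-R_V,R_V]$, such that $\sup V<1$, $V\ge\theta_2$ on $[-1,1]$, and the solution with initial data $V(\cdot-x_0)$ is nondecreasing in $t$ for every $x_0$.
\end{lem}
\begin{proof}
Let $I=[-1,1]$ and $\de=(1-\theta_2)/2$. For $\nu>0$ put $O_r=\int_0^r\one_I(x+S_{r'})dr'$ and
\[
v(x)=\E\int_0^\infty\one_I(x+S_r)e^{-\nu r-O_r}dr=1-\E\int_0^\infty\nu e^{-\nu r-O_r}dr .
\]
The first expression shows that $v(\pm\infty)=0$. With the Markov property, it also shows that $v$ is a stationary solution of $v_t=Lv+\one_I(1-v)-\nu v$. By the second expression and Lemma \ref{A2}, we can fix $\nu$ so that $1-v\le\min\{\de,\beta\de\}$ on $I$.

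On $I$ we then have $v-\de\in[\theta_2,1-\de]$, so $f(\cdot+x_0,v-\de)\ge\beta\de\ge1-v$. Off $I$ we use $f\ge0$. Thus $v(\cdot-x_0)-\de$ is a stationary subsolution of \eqref{main}. Let $V=(v-\de)^+$. The solution starting from $V(\cdot-x_0)$ stays above this subsolution and above $0$, hence above its initial data. Since \eqref{main} is autonomous, it is nondecreasing in $t$.
\end{proof}

The last lemma of this section applies to solutions that are not monotone in time.

\begin{lem}\label{island}
There are $\ell,\eta_1>0$, and for each $R$ there is $T$, such that any solution with $\int_{x_0-\ell}^{x_0+\ell}(1-u(t_0,y))dy\le\eta_1$ satisfies $u(t,x)\ge\frac34$ for $|x-x_0|\le R$ and $t\ge t_0+T$.
\end{lem}
\begin{proof}
Let $\de=1-\sup V$. Choose $N$ with $e^{-\la N}\le\de/3$, and then $M$ with $\int(p_N-M\one_{[-M,M]})^+\le\de/3$. Put $\ell=R_V+M$ and $\eta_1=\de/(3M)$. Since $f\ge0$,
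\[
1-u(t_0+N,x)\le P_N(1-u(t_0))(x)\le\de,\quad|x-x_0|\le R_V .
\]
Hence $u(t_0+N)\ge V(\cdot-x_0)$. Apply Lemma \ref{ignite} to the solution starting from $V(\cdot-x_0)$.
\end{proof}

\section{Existence and nonexistence of transition fronts}\label{s3}

We first show that \eqref{moment} is necessary.

\begin{lem}\label{lowertail}
Let $u$ be a transition front with interface location function $X$. There is $b>0$ such that $u(t,X(t)+y)\ge\frac12\rho_b(y+b+1)$ for all $t$ and $y$. Consequently, \eqref{moment} holds.
\end{lem}
\begin{proof}
By \eqref{comp}, $u(t+r,X(t)+y)\le e^KP_ru(t)(X(t)+y)<\frac12$ for all $t$, all $r\in[0,1]$ and all $y$ larger than a constant. Hence $X(t+r)-X(t)$ is bounded above for $r\in[0,1]$. So there is $b>0$ such that $u(t-r,x)\ge\frac12$ whenever $r\ge0$ and $x\le X(t)-b(r+1)$.

Let $\zeta=\inf\{r\ge0:y+S_r<-b(r+1)\}$. Apply \eqref{FK} to $v=u$ at time $\zeta\wedge N$ and let $N\to\infty$. This gives $u(t,X(t)+y)\ge\frac12\P(\zeta<\infty)\ge\frac12\rho_b(y+b+1)$. If \eqref{moment} fails, then $\rho_b\equiv1$ by Lemma \ref{A1}, which contradicts $u(t,\infty)=0$.
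\end{proof}

From now on we assume \eqref{moment}, so that $\rho_b(\infty)=0$ for all $b>0$.

\begin{thm}\label{exist}
There is a transition front $w$ that is nondecreasing in $t$. It has a Lipschitz interface location function with $c\le\dot X\le C_1$ a.e., and
\begin{equation}\label{uppertail}
w(t,X(t)+y)\le\rho_c(y-C_1-1),\quad t,y\in\R .
\end{equation}
The constant $C_1$ and the rate of the limits $w(t,X(t)\pm\infty)$ depend only on $L$ and the constants in (H2).
\end{thm}
\begin{proof}
Let $u=u_n$ be the solution with $u(0)=\sup\{V(\cdot-j):j\in\mathbb Z,\ j\le-n\}$. By Lemma \ref{seed} it stays above $u(0)$, so it is nondecreasing in $t$. We have $u(0,x)=0$ for $x>x_n:=-n+R_V$. By \eqref{spread},
\begin{equation}\label{initial}
u(t,x)\ge\theta_2,\quad x\le-n+ct .
\end{equation}
Define the leading edge $\xi=\xi_n$ by
\[
\xi(t)=\max\Big\{x_n+ct,\ \sup\big\{x+c(t-s):0\le s\le t,\ u(s,x)>\theta_0\big\}\Big\}.
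\]
It is finite by \eqref{comp}. Also $\xi(0)=x_n$, $\xi(t)-\xi(s)\ge c(t-s)$ for $s\le t$, and $u(t,x)\le\theta_0$ for $x>\xi(t)$. All constants below are independent of $n$.

\paragraph{Step 1. Estimates ahead of $\xi$.}
Let $x=\xi(t)+y$. On the event $\inf_r(S_r+cr)>-y$ we have $x+S_r>\xi(t-r)$ for all $r\in[0,t]$. On this event, \eqref{FK} for $v=1-u$ has $q=0$ along the path and $v(0,x+S_t)=1$. Therefore
\begin{equation}\label{tail}
u(t,\xi(t)+y)\le\rho_c(y).
\end{equation}
By \eqref{comp}, $u(t+r,\xi(t)+y)\le e^K\E\rho_c(y+S_r)\le\theta_0$ for $r\in[0,1]$ and $y$ larger than a constant. So there is $C_1\ge c$ with
\begin{equation}\label{jump}
\xi(t+1)\le\xi(t)+C_1 .
\end{equation}

\paragraph{Step 2. The leading edge ignites.}
We claim that there is $T_1$ such that
\begin{equation}\label{claim}
u(t+T_1,y)\ge\theta_2\quad\text{for }t\ge0,\ |y-\xi(t)|\le C_1 .
\end{equation}
By the law of large numbers, we can fix $N$ with $\E\rho_c(S_N+cN-1)\le\theta_0/4$. If $\xi(t)\le x_n+ct+C_1(N+1)+1$, then \eqref{claim} follows from \eqref{initial}.

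Otherwise there is a point $(s,x)$ with $s\le t$, $u(s,x)>\theta_0$ and $x+c(t-s)>\xi(t)-1$. Decreasing $s$, we may also assume that $u(r,x)\le\theta_0$ for $0\le r\le s-\theta_0/(4K)$. Since $x_n+C_1(N+1)<x\le\xi(s)\le x_n+C_1(s+1)$, we have $s>N$. Let $F(r,y)=f(y,u(r,y))\in[0,K]$. By \eqref{duhamel},
\[
\theta_0<\E u(s-N,x+S_N)+\int_0^Ne^{-\la r}F(s-r,x)dr+\int_0^N\!\!\int_\R p_r(y)F(s-r,x+y)dy\,dr .
\]
We have $\xi(s-N)\le\xi(t)-c(t-s+N)<x+1-cN$. So the first term is at most $\theta_0/4$ by \eqref{tail}. The second term is at most $\theta_0/4$ by the choice of $s$.

For the third term, let $Q=\int_0^Np_rdr\in L^1(\R)$. Fix $R\ge1$ and $\eta>0$ such that
\[
KN\eta+K\int_{|y|>R}Q+K\sup_{|B|\le\eta}\int_BQ\le\frac{\theta_0}2 .
\]
Let $E=\{y:u(s,y)\ge\theta(y)+\eta\}$. Monotonicity in time gives $F(s-r,\cdot)\le K\eta+K\one_E$. Since the third term exceeds $\theta_0/2$, we must have $|E\cap[x-R,x+R]|>\eta$.

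By Lemma \ref{ignite}, $u(s+T)\ge\theta_2$ on $[x-1,x+1]$ for a constant $T$. Since $0\le\xi(t)-x\le c(t-s)+1$, \eqref{spread} gives \eqref{claim} for any $T_1\ge T+(C_1+1)/c$.

\paragraph{Step 3. Estimates behind $\xi$.}
By \eqref{jump}, each point of $[x_n,\xi(t)]$ lies within distance $C_1$ of $\xi(s)$ for some $s\le t$. Increase $T_1$ so that $cT_1\ge R_V$. Then \eqref{claim}, \eqref{initial} and monotonicity give $u(t+T_1)\ge\theta_2$ on $(-\infty,\xi(t)]$. By Lemma \ref{ignite} and \eqref{jump}, for each $\ep>0$ there are $T_\ep$ and $R_\ep$ with
\begin{equation}\label{back}
u(t,x)\ge1-\ep\quad\text{for }t\ge T_\ep,\ x\le\xi(t)-R_\ep .
\end{equation}

\paragraph{Step 4. Passage to the limit.}
Let $t_n$ be the first nonnegative integer with $\xi_n(t_n)\ge0$. By \eqref{jump}, $t_n\to\infty$ and $\xi_n(t_n)\le C_1$ for large $n$. Put $w_n(t,x)=u_n(t_n+t,x)$ and $F_n=f(\cdot,w_n)$. Let $X_n$ interpolate the values $\xi_n(t_n+j)$, $j\in\mathbb Z$, linearly. Then $c\le\dot X_n\le C_1$ and $|X_n(t)-\xi_n(t_n+t)|\le C_1$.

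Pass to a subsequence along which $X_n\to X$ locally uniformly, while $F_n$ and $w_n(t_0)$, for every integer $t_0$, converge weakly-$*$ in $L^\infty$. For $t>t_0$,
\[
w_n(t,x)=e^{-\la(t-t_0)}w_n(t_0,x)+\int_{t_0}^te^{-\la(t-r)}F_n(r,x)dr+B_n(t,x),
\]
where $B_n(t)=p_{t-t_0}\ast w_n(t_0)+\int_{t_0}^tp_{t-r}\ast F_n(r)dr$ converges at every point. If $\la=\infty$, then $w_n=B_n$ converges pointwise.

If $\la<\infty$, fix $x$ and let $D(t)=\limsup_{n,m\to\infty}|w_n(t,x)-w_m(t,x)|$. There is $t_*$ such that $F_n(r,x)=0$ for all $r\le t_*$ and all large $n$. Letting $t_0\to-\infty$, we find $D(t)\le K\int_{t_*\wedge t}^tD(r)dr$. So $D=0$, and again $w_n$ converges pointwise.

The limit $w$ is nondecreasing in $t$, and it satisfies \eqref{duhamel} by dominated convergence. The remaining assertions follow from \eqref{tail} and \eqref{back}.
\end{proof}

\section{Time differences of the front}\label{s4}

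Fix $w$ and $X$ as in Theorem \ref{exist}. Fix $R_0\ge1$ such that, for all $t\in\R$ and $|r|\le2$,
\begin{equation}\label{R0}
w(t+r,x)\le\frac{\theta_0}2\ \text{ if }x\ge X(t)+R_0,\qquad w(t+r,x)\ge\frac{1+\theta_2}2\ \text{ if }x\le X(t)-R_0 .
\end{equation}
Let $\G$ be the class of even integrable functions $G:\R\to[0,\infty)$ that are nonincreasing on $[0,\infty)$, and write $\|G\|_\G=G(0)+\int_0^\infty G$.

\begin{thm}\label{envelope}
There is $H\in\G$, and for each $R$ there is $\ka_R>0$, such that for $s-2\le s''\le s'\le s+2$ and $x\in\R$,
\begin{equation}\label{two}
\ka_R(s'-s'')\one_{\{|x-X(s)|\le R\}}\le w(s',x)-w(s'',x)\le(s'-s'')H(x-X(s)).
\end{equation}
\end{thm}
\begin{proof}
For $h\in(0,1]$ let $d_h(t,x)=w(t+h,x)-w(t,x)\ge0$. Since $X$ is Lipschitz, it suffices to bound $d_h(t,x)/h$ in terms of $x-X(t)$.

\paragraph{Step 1. Lower bound.}
There are constants $R_2$ and $N\ge3$ such that $w(t-2)\ge\frac34$ and $w(t-N+1)\le\frac14$ on $B=X(t)-R_2+[0,1]$, for all $t$. For $y\in B$,
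\[
\int_{t-N}^{t-2}d_h(s,y)ds=\int_{t-2}^{t-2+h}w(s,y)ds-\int_{t-N}^{t-N+h}w(s,y)ds\ge\frac h2 .
\]
So $\int_Bd_h(s,y)dy\ge h/(2N)$ for some $s\in[t-N,t-2]$. The lower bound in \eqref{two} now follows from \eqref{comp} and \eqref{minor}.

\paragraph{Step 2. $\sup d_h\le Ch$.}
If $\la<\infty$, then \eqref{duhamel} gives $d_h\le(\la+K)h$. Let $\la=\infty$, and choose $M\ge2$ with $\int(p_1-M\one_{[-M,M]})^+\le\frac12e^{-K}$. By \eqref{comp} and \eqref{minor},
\[
k_Me^{-2K}\int_{x-M}^{x+M}d_h(t,y)dy\le\int_1^2d_h(t+r,x)dr\le h .
\]
Hence $d_h(t+1,x)\le e^KP_1d_h(t)(x)\le Me^{3K}k_M^{-1}h+\frac12\sup d_h$, which gives the bound.

\paragraph{Step 3. Integrability of the envelope.}
The even function
\[
H_0(y)=\sup\{d_h(t,x)/h:\ h\in(0,1],\ t\in\R,\ |x-X(t)|\ge|y|\}
\]
is bounded by Step 2 and is nonincreasing on $[0,\infty)$. It remains to show that it is integrable. By \eqref{R0}, $d_h$ solves $v_t=Lv+qv$ with $q=0$ for $x\ge X(t)+R_0$ and $q\le-\beta$ for $x\le X(t)-R_0$.

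Let $y\ge2R_0$, fix $(t,x)$ with $|x-X(t)|\ge y$, and put $Y_r=x+S_r-X(t-r)$. There are two cases.
\begin{itemize}
\item If $Y_0\ge y$, let $\zeta=\inf\{r:Y_r\le y/2\}$ and $W=1$. Then $\P(\zeta<\infty)\le\rho_c(y/2)$.
\item If $Y_0\le-y$, let $\zeta=\inf\{r:Y_r\ge-y/2\}$ and $W=e^{-\beta\zeta}$. Then $\E W\le\rho_-(y/2)$, where
\[
\rho_-(y)=\int_0^\infty\beta e^{-\beta r}\,\P\Big(\sup_{r'\le r}(S_{r'}+C_1r')\ge y\Big)dr .
\]
By Lemma \ref{A1}(iv), $\rho_-$ is integrable on $(0,\infty)$, and so $\rho_-(\infty)=0$.
\end{itemize}
Apply \eqref{FK} at time $\zeta\wedge N$ and let $N\to\infty$. The event $\{\zeta>N\}$ contributes nothing in the limit. In the first case this is because $Y_N\to\infty$ a.s. and $d_h\le w(\cdot+1)$. In the second case it is due to the factor $e^{-\beta N}$. Thus
\begin{align*}
\frac{d_h(t,x)}h&\le\E[WH_0(Y_\zeta);\zeta<\infty]\\
&\le(\rho_c+\rho_-)(y/2)H_0(y/4)+\E[H_0(Y_\zeta);\zeta<\infty,\ |Y_\zeta|<y/4].
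\end{align*}
Since $|Y_{\zeta-}|\ge y/2$, on the last event $S$ has a jump of size larger than $y/4$ at time $\zeta$. Let $G=H_0\one_{[-y,y]}\in\G$. By the compensation formula for the jumps of $S$, the last term is at most
\[
\int_{|j|>y/4}J(j)\int_0^\infty\E G(Y_r+j)dr\,dj\le C\|G\|_\G\int_{|j|>y/4}J(j)dj .
\]
Here we used Lemma \ref{A3} with $a_i=x+j-X(t-i-r)$ for each $r\in[0,1]$. Writing $I(y)=H_0(0)+\int_0^yH_0$, we have shown that
\[
H_0(y)\le(\rho_c+\rho_-)(y/2)H_0(y/4)+CI(y)\int_{|j|>y/4}J(j)dj,\quad y\ge2R_0 .
\]
Integration over $[R,N]$ gives
\[
\int_R^NH_0\le\Big[4(\rho_c+\rho_-)(R/2)+C\int_R^\infty\!\!\int_{|j|>y/4}J(j)dj\,dy\Big]I(N).
\]
By \eqref{moment}, we can fix $R$ so that the bracket is at most $\frac12$. Then $I(N)\le2(1+R)H_0(0)$ for all $N\ge R$, so $H_0\in\G$. Finally, take $H(y)=H_0((|y|-2C_1)^+)$.
\end{proof}

The second case of Step 3, applied to $v=1-w$, also gives
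\begin{equation}\label{lefttail}
1-w(t,X(t)-R_0-y)\le\rho_-(y),\quad y\ge0 .
\end{equation}

\section{Squeezing}\label{s5}

We fix the constants
\[
\ka=\ka_{R_0},\qquad A=\frac{Ke^{2K}}\ka,\qquad\de_1=\min\Big\{\frac1{4A},\frac{\theta_0}{2e^K},\frac{1-\theta_2}{2e^K}\Big\}.
\]
Using \eqref{two} at $x=X(s')$, we see that
\begin{equation}\label{order}
w(s)\le w(s')+\ep,\quad0\le\ep\le2\de_1\quad\Longrightarrow\quad s\le s'+A\ep .
\end{equation}
Let $C_*$ be the constant of Lemma \ref{A3} for $b=3c/4$ and $R=R_0$. Since $H\in\G$, we can fix $R_*\ge R_0$ so large that $H_*=\min\{H,H(R_*)\}$ satisfies
\begin{equation}\label{Hstar}
C_*\|H_*\|_\G\le\frac1{8A}.
\end{equation}
The number $R_1\ge1$ is a parameter, to be chosen later, and $\mu=e^{-K}k_{R_*+R_1}/H(0)$.

Let $0\le u\le1$ be a solution. Let $s\in\R$, and let $z$ be a Borel function with $0\le z\le\de_1$. We call $(s,z)$ an \emph{upper barrier} (sign $+$) or a \emph{lower barrier} (sign $-$) for $u(t)$ if
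\[
d:=z\pm(w(s)-u(t))\ge0 .
\]
We then put
\[
m=\int_{|x-X(s)|\le R_1}d(x)dx,\qquad[z]_s=\sup\{P_rz(x):r\in[0,1],\ |x-X(s)|\le R_0\}\le\|z\| .
\]
The next lemma advances a barrier by one unit of time. The error $z$ costs a shift $h$, and the slack $m$ pays for a shift $g$ in the opposite direction.

\begin{lem}\label{step}
Let $(s,z)$ be a barrier for $u(t)$. Let $h=A[z]_s$ and $0\le g\le\min\{\mu m,\frac14\}$, and put
\[
s'=s+1\pm(h-g),\qquad z'=P_1z+gH_*(\cdot-X(s)).
\]
Then $d':=z'\pm(w(s')-u(t+1))\ge0$. For an upper barrier we also have
\begin{equation}\label{transport}
d'(x)\ge\E\big[d(x+S_1);\ x+S_r\ge X(s)+R_*\text{ for all }r\in[0,1]\big].
\end{equation}
\end{lem}
\begin{proof}
Let $U$ be the solution with $U(0)=w(s)\pm z$, and let $v(r)=\pm(U(r)-w(s+r))$ for $r\in[0,1]$. By \eqref{comp}, $0\le v(r)\le e^KP_rz\le e^K\de_1$. Let $Z=[X(s)-R_0,X(s)+R_0]$. Outside $Z$, \eqref{R0} shows that $U(r)$ and $w(s+r)$ are both at most $\theta_0$ or both at least $\theta_2$. On these ranges $f$ is nonincreasing in $u$. So \eqref{duhamel} gives
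\[
v(1)\le P_1z+Ke^K[z]_s\int_0^1P_{1-r}\one_Z\,dr .
\]
The function $\tilde v(r)=\pm(w(s+r\pm h)-w(s+r))$ is at least $\ka h\one_Z$ by \eqref{two}. By \eqref{comp}, $\tilde v(1)\ge e^{-K}\ka hP_{1-r}\one_Z$ for each $r\in[0,1]$. Since $e^{-K}\ka h=Ke^K[z]_s$, we obtain $v(1)\le P_1z+\tilde v(1)$, that is,
\[
P_1z\pm(w(s+1\pm h)-U(1))\ge0 .
\]
By \eqref{two}, $|w(s')-w(s+1\pm h)|\le gH(\cdot-X(s))$. Therefore
\[
d'\ge\pm(U(1)-u(t+1))-g(H-H_*)(\cdot-X(s)).
\]
The last term vanishes where $|x-X(s)|\ge R_*$, and it has size at most $gH(0)\le\mu mH(0)$ elsewhere. By \eqref{comp} and \eqref{minor}, $\pm(U(1)-u(t+1))\ge e^{-K}P_1d$ is nonnegative, and is at least $\mu mH(0)$ where $|x-X(s)|\le R_*$. Hence $d'\ge0$.

For an upper barrier, $u(t+r,x)\le U(r,x)\le\theta_0$ when $x\ge X(s)+R_*$. So \eqref{transport} follows from \eqref{FK} applied to $U-u(t+\cdot)$.
\end{proof}

We iterate Lemma \ref{step}. Start from a barrier $(s_0,z_0)$ for $u(t_0)$ with $\|z_0\|\le\de_1/2$, and at step $n$ choose any
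\[
0\le g_n\le\min\{\mu m_n,A\de_1\}.
\]
This produces $s_n,z_n,d_n,m_n,h_n$ with $\frac34\le s_{n+1}-s_n\le\frac54$ and
\begin{equation}\label{zn}
z_n=P_nz_0+\sum_{j<n}g_jG_{j,n},\qquad G_{j,n}=P_{n-1-j}H_*(\cdot-X(s_j)).
\end{equation}
We have $X(s_{j+1})-X(s_j)\ge3c/4$. So Lemma \ref{A3} and \eqref{Hstar} give
\begin{equation}\label{schur}
\Big\|\sum_{j<n}G_{j,n}\Big\|\le\frac1{8A}\quad\text{for each }n,\qquad\sum_{n>j}[G_{j,n}]_{s_n}\le\frac1{8A}\quad\text{for each }j .
\end{equation}
By induction, $\|z_n\|\le\de_1/2+\de_1/8$. Thus the iteration never stops, and $(s_n,z_n)$ is a barrier for $u(t_0+n)$ for all $n$.

\begin{thm}\label{squeeze}
There are $\de_0,C_0>0$ with the following property. For $\de\in(0,\de_0]$ and $D\ge0$ there is $T(\de,D)$, with $T(\de,0)=0$, such that any solution $0\le u\le1$ with
\begin{equation}\label{sandwich}
w(s)-\de\le u(t_0)\le w(s+D)+\de\quad\text{for some }s\in\R
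\end{equation}
satisfies $\inf_\tau\|u(t)-w(\tau)\|\le C_0\de$ for all $t\ge t_0+T(\de,D)$.
\end{thm}

It is essential that $\de_0$ does not depend on $D$.

\begin{proof}
We may assume $t_0=0$.

\paragraph{Step 1. Choice of the constants and of the barriers.}
Let $\ell,\eta_1$ be as in Lemma \ref{island}. Fix $R'>0$ such that $\int_{B^-(s)}(1-w(s))\le\eta_1/2$ for all $s$, where $B^-(s)=X(s)-R'+[-\ell,\ell]$. Put $B^+(s)=X(s)+R_0+[0,1]$, on which $w(s)\le\frac12$. By Lemma \ref{island} there is $T_2\ge0$ such that, for $t'\ge t+T_2$ and $|s'-s|\le2$,
\begin{equation}\label{alt}
\int_{B^-(s)}(w(s)-u(t))\le\frac{\eta_1}2\quad\Longrightarrow\quad\int_{B^+(s')}(u(t')-w(s'))\ge\frac14 .
\end{equation}
Let $\Gamma_0=T_2+3$. Choose $R_1\ge\max\{R'+\ell,\ R_0+1,\ 2C_1\Gamma_0+1\}$, which determines $\mu$. Then put
\[
m_*=\min\Big\{\frac{\eta_1}2,\frac14,\ka,\frac{A\de_1}\mu\Big\},\qquad g_*=\mu m_*,\qquad\de_0=\frac{g_*}{8A}.
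\]

We run the iteration for upper and lower barriers together, marking them with $\pm$. We start from $s_0^+=s+D$, $s_0^-=s$ and $z_0^\pm\equiv\de$, and we choose
\[
g_n^\pm=\mu\min\{m_n^\pm,m_*\Delta_n\},\quad\text{where}\quad D_n=s_n^+-s_n^-,\quad\Delta_n=\min\{\max\{D_n,0\},1\}.
\]
Then $g_n^\pm\le g_*\Delta_n$. By \eqref{zn} and \eqref{schur},
\begin{equation}\label{zbound}
\|z_n^\pm\|\le\de+\frac{g_*}{8A}\max_{j<n}\Delta_j\le\frac{g_*}{4A},\qquad h_n^\pm\le\frac{g_*}4 .
\end{equation}

\paragraph{Step 2. Large gaps close.}
We claim that $D_n\le2\Gamma_0$ for $n\ge8D/g_*$. We compare the times at which the two barriers pass the same location.

Let $s^\pm(t)$ be the piecewise linear interpolations of $s_n^\pm$. Their slopes lie in $[\frac34,\frac54]$. Let $t^\pm$ be their inverse functions, and put
\[
\Gamma(\tau)=t^-(\tau)-t^+(\tau),\quad\tau\ge s_0^+ .
\]
Then $\Gamma(s_0^+)\le\frac43D$. Consider $\tau$ such that $\Gamma(\tau)\ge\Gamma_0$ and neither of $t^\pm(\tau)$ is an integer. Let $n=\lfloor t^+(\tau)\rfloor$ and $n'=\lfloor t^-(\tau)\rfloor$. Then $n'\ge n+T_2$, and $s_n^+,s_{n'}^-\in[\tau-\frac54,\tau]$. Moreover,
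\[
s_n^-\le\tau-\tfrac34\Gamma(\tau)\le\tau-\tfrac94,\qquad s_{n'}^+\ge\tau+\tfrac34(\Gamma(\tau)-1)\ge\tau+\tfrac32 ,
\]
so $\Delta_n=\Delta_{n'}=1$.

If $m_n^+<m_*$, then the hypothesis of \eqref{alt} holds with $(t,s)=(n,s_n^+)$, and its conclusion gives $m_{n'}^-\ge\frac14\ge m_*$. In either case $g_n^++g_{n'}^-\ge g_*$. By \eqref{zbound},
\[
\Gamma'(\tau)=\frac{h_n^++h_{n'}^--g_n^+-g_{n'}^-}{(s_{n+1}^+-s_n^+)(s_{n'+1}^--s_{n'}^-)}\le-\frac{g_*}4 .
\]
It follows that $\Gamma(\tau)\le\Gamma_0$ for all $\tau\ge s_0^++6D/g_*$. For $n\ge8D/g_*$ we may take $\tau=s_n^+$. This gives $s_n^+\le s^-(n+\Gamma_0)\le s_n^-+\frac54\Gamma_0$, and the claim follows.

\paragraph{Step 3. Bounded gaps contract.}
Let $n\ge8D/g_*$ and suppose that $D_n\ge0$. By Step 2 and the choice of $R_1$, the interval $X(s_n^+)+[-1,1]$ lies in the domains of integration of both $m_n^+$ and $m_n^-$. On it, $d_n^++d_n^-\ge w(s_n^+)-w(s_n^-)\ge\ka\Delta_n$ by \eqref{two}. Hence $m_n^++m_n^-\ge m_*\Delta_n$, and so $g_n^++g_n^-\ge g_*\Delta_n$. The last inequality is trivial if $D_n<0$. Thus
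\begin{equation}\label{recursion}
D_{n+1}\le D_n-g_*\Delta_n+A(\|z_n^+\|+\|z_n^-\|),\quad n\ge8D/g_* .
\end{equation}

Keep $\de$ and $D$ fixed. Let $\bar\Delta_n$ and $\bar z_n$ be the suprema of $\Delta_n$ and $\|z_n^\pm\|$ over all $u$ and $s$ satisfying \eqref{sandwich}. Let $\Lambda=\limsup_n\bar\Delta_n\in[0,1]$. Splitting the sum in \eqref{zn} at $j=j_0$, we get
\[
\bar z_n\le\de+\frac{g_*}{8A}\sup_{j\ge j_0}\bar\Delta_j+j_0\|P_{n-j_0}H_*\|,\quad n\ge j_0 .
\]
By Lemma \ref{A1}(ii), it follows that
\begin{equation}\label{limz}
\limsup_{n\to\infty}\bar z_n\le\de+\frac{g_*\Lambda}{8A}.
\end{equation}
Let $\ep\in(0,\frac14)$ and $b=2A\de/g_*+\Lambda/4+\ep\in(0,1)$. For all large $n$, uniformly in $u$ and $s$, \eqref{recursion} and \eqref{limz} give $D_{n+1}\le\Phi(D_n)$, where
\[
\Phi(y)=y-g_*\min\{\max\{y,0\},1\}+g_*b .
\]
The map $\Phi$ is increasing, and its iterates starting from $2\Gamma_0$ decrease to $b$. By Step 2, $\Lambda\le b$. Letting $\ep\to0$, we obtain $\Lambda\le\frac83A\de/g_*$.

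Put $b_0=4A\de/g_*\le\frac12$. In view of \eqref{limz}, there is an integer $T(\de,D)$ such that
\begin{equation}\label{final}
D_n\le b_0\quad\text{and}\quad\|z_n^\pm\|\le2\de,\qquad n\ge T(\de,D).
\end{equation}
If $D=0$, then \eqref{final} holds for all $n\ge0$ by induction. Indeed, if $D_j\le b_0$ for $j\le n$, then $\|z_n^\pm\|\le\frac32\de$ by \eqref{zbound}, and $D_{n+1}\le b_0-g_*b_0+3A\de\le b_0$ by \eqref{recursion}.

By \eqref{final} and \eqref{two}, $\|u(n)-w(s_n^-)\|\le2\de+H(0)b_0$. At noninteger times we lose at most a factor $e^K$. This proves the theorem with $C_0=e^K(2+4AH(0)/g_*)$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lowertail} and Theorems \ref{exist} and \ref{envelope}, only uniqueness is left. Let $u$ be any transition front, with interface location function $X_u$, and let $\de\in(0,\de_0]$. Choose $R$ so that both $u$ and $w$ are within $\de$ of their limits at distance at least $R$ from their interface locations.

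For any $t_0$, \eqref{sandwich} holds with $D=4R/c$ and with $s$ defined by $X(s)=X_u(t_0)-2R$. Since $D$ does not depend on $t_0$, we may let $t_0\to-\infty$ in Theorem \ref{squeeze}. This gives $\inf_\tau\|u(t)-w(\tau)\|\le C_0\de$ for every $t$. As $\de$ is arbitrary, the infimum is $0$. It is attained, by \eqref{order} and the Lipschitz continuity of $w$ in time. So $u(t)=w(\tau(t))$ for some $\tau(t)$.

By uniqueness for the Cauchy problem, $w(\tau(t'))=w(\tau(t)+t'-t)$ for $t'>t$. Since $w$ is strictly increasing in time, $\tau(t)-t$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (i) is Theorem \ref{squeeze} with $D=0$.

Let $u_0$ be front-like. By \eqref{comp}, $u(t,\infty)=0$ for each $t$. Choose $\eta>0$ with $\liminf_{x\to-\infty}u_0(x)>\theta_1+\eta$. Since $u(r)\ge P_ru_0$, for each $t$ there is $x_t$ such that $u(r,x)\ge\theta_1+\eta$ for $r\le t$ and $x\le x_t$. So \eqref{FK} for $v=1-u$ gives
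\begin{equation}\label{leftlimit}
\liminf_{x\to-\infty}u(t,x)\ge1-e^{-\gamma(\eta)t}.
\end{equation}
Consequently, for each $\de\in(0,\de_0]$, \eqref{sandwich} holds for some $t_0$, $s$ and $D$. Theorem \ref{squeeze} now yields a function $\sigma$ satisfying \eqref{shape}.

For any such $\sigma$ and $r\in[0,1]$ we have $\|u(t+r)-w(t+r+\sigma(t))\|\le e^K\|u(t)-w(t+\sigma(t))\|$. So \eqref{order} gives
\begin{equation}\label{slow}
\lim_{t\to\infty}\sup_{r\in[0,1]}|\sigma(t+r)-\sigma(t)|=0 .
\end{equation}
In particular, $\sigma(t)=o(t)$.
\end{proof}

\section{Proof of Theorem \ref{thm3} and Corollary \ref{cor}}\label{s7}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{slow}, it suffices to study $\sigma$ along times that are one unit apart.

\paragraph{Step 1. Either $\sigma(t)$ converges or $\sigma(t)\to-\infty$.}
Choose $R_2$ such that the event
\[
\Omega_0=\{|S_r|\le R_2+cr/2\text{ for all }r\ge0\}
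\]
has probability at least $\frac12$, and let $R_1=R_*+R_2+1$. Choose $x_1$ with $u_0\le\de_1/2$ on $(x_1,\infty)$. Then choose $s_0$ with $w(s_0)\ge1-\de_1/2$ on $(-\infty,x_1]$. Put
\[
z_0=(1-w(s_0))\one_{(-\infty,x_1]}+u_0\one_{(x_1,\infty)} .
\]
Then $(s_0,z_0)$ is an upper barrier for $u_0$, with $d_0=w(s_0)$ on $(x_1,\infty)$. By \eqref{lefttail} and the assumption on $u_0$, the function $z_0$ has a majorant in $\G$.

Run the iteration of Section \ref{s5} with $g_n=\min\{\mu m_n,A\de_1\}$. Lemma \ref{A3} gives $\sum_n[P_nz_0]_{s_n}<\infty$. Hence, by \eqref{zn} and the second estimate in \eqref{schur},
\begin{equation}\label{l1}
\sum_{n<N}h_n\le C+\frac18\sum_{n<N}g_n,\qquad s_N-N=s_0+\sum_{n<N}(h_n-g_n).
\end{equation}
By \eqref{shape} and \eqref{order}, $n+\sigma(n)\le s_n+A\|z_n\|+o(1)$. So if $\sum g_n=\infty$, then $\sigma(t)\to-\infty$.

Suppose that $\sum g_n<\infty$. Then $\sum m_n<\infty$, and $s_n-n$ converges by \eqref{l1}. Also $\|z_n\|\to0$ by \eqref{zn} and Lemma \ref{A1}(ii), so $n+\sigma(n)\le s_n+o(1)$. On the other hand,
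\[
\int_{|x-X(s_n)|\le1}\big(w(s_n)-w(n+\sigma(n))\big)dx\le m_n+o(1)\to0 .
\]
By \eqref{two}, this gives $n+\sigma(n)\ge s_n-o(1)$. Hence $\sigma(t)$ converges.

\paragraph{Step 2. If $\sum g_n<\infty$, then $\int y^2J<\infty$.}
Let $x-X(s_n)\in[R_1-1,R_1]$. On $\Omega_0$ we have, for $0\le i<n$ and $r\in[i,i+1]$,
\[
x+S_r\ge X(s_n)+R_*-cr/2\ge X(s_{n-1-i})+R_* .
\]
Using \eqref{transport} $n$ times, together with the Markov property, we obtain $d_n(x)\ge\E[d_0(x+S_n);\Omega_0]$.

For large $n$ we have $x_1<x+S_n\le X(s_0)+2C_1n$ on $\Omega_0$, because $\frac34cn\le X(s_n)-X(s_0)\le\frac54C_1n$ and $c\le C_1$. By Lemma \ref{lowertail}, applied to $w$,
\[
m_n\ge\tfrac14\rho_b(2C_1n+b+1)\quad\text{for all large }n .
\]
Since $\sum m_n<\infty$, the function $\rho_b$ is integrable on $(0,\infty)$. By Lemma \ref{A1}(iv), $\int y^2J<\infty$. Together with Step 1, this proves (ii).

\paragraph{Step 3. If $\int y^2J<\infty$, then $\sigma$ is bounded below.}
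We now use lower barriers. By \eqref{leftlimit}, we can choose $t_0$, and then $s_0\ll0$, such that $z_0=(w(s_0)-u(t_0))^+\le\de_1/2$. Then $(s_0,z_0)$ is a lower barrier for $u(t_0)$. By \eqref{uppertail}, $z_0\le\rho_c(\cdot-x_2)$ for some $x_2$.

Run the iteration with $g_n=0$, so that $z_n=P_nz_0$. For large $n$, $|x-X(s_n)|\le R_0$ implies $x-x_2\ge cn/2$. For such $x$ and for $r\in[0,1]$,
\[
P_{n+r}z_0(x)\le\rho_c(cn/4)+\P(S_{n+r}\le-cn/4)\le\rho_c(cn/4)+\rho_{c/8}(c(n-1)/8).
\]
The right-hand side is summable by Lemma \ref{A1}(iv). So $\sum h_n<\infty$, and $s_n-n$ is bounded below. By \eqref{shape} and \eqref{order}, $\sigma(t_0+n)$ is bounded below as $n\to\infty$. By Step 1, $\sigma(t)$ converges, which proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $w_\omega$ and $X_\omega$ be given by Theorem \ref{exist}. Let $\tau(x,\omega)$ be the unique time at which $w_\omega(\cdot,x)=\frac12$, and put $T(x,\omega)=\tau(x,\omega)-\tau(0,\omega)$. This quantity is unchanged when $w_\omega$ is shifted in time. So uniqueness gives
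\[
T(x+y,\omega)=T(y,\omega)+T(x,\pi_y\omega).
\]

We check that $T(x,\cdot)$ is measurable. The solutions $u_n$ in the proof of Theorem \ref{exist} are measurable in $\omega$. Hence so are the times $\tau_n(x,\omega)=\inf\{t:u_n(t,x)\ge\frac12\}$. Every subsequence of $(w_n)$ has a further subsequence converging pointwise to a time shift of $w_\omega$, which is strictly increasing in time. Therefore $\tau_n(x,\omega)-\tau_n(0,\omega)\to T(x,\omega)$.

The quantity $|X_\omega(\tau(x,\omega))-x|$ is bounded uniformly in $x$ and $\omega$. Hence $x/C_1-C\le T(x,\omega)\le x/c+C$ for $x\ge0$. By Birkhoff's theorem, $T(x,\omega)/x$ converges almost surely as $x\to\infty$. The limit is invariant under every $\pi_y$, so it is a constant $1/c^*$ with $c^*\in[c,C_1]$. Thus $X_\omega(t)/t\to c^*$, and the corollary follows from Theorem \ref{thm2}(ii).
\end{proof}

\appendix

\section{Symmetric L\'evy processes}\label{app}

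We use the following classical results.
\begin{itemize}
\item For $p=1,2$, $\E|S_1|^p<\infty$ if and only if $\int_{|y|>1}|y|^pJ(y)dy<\infty$. If $\E|S_1|<\infty$, then $S_t/t\to0$ a.s. (see \cite[Sections 25 and 36]{Sato}).
\item A random walk on $\R$ with mean zero visits $[-1,1]$ infinitely often a.s. \cite{CF}.
\item For a random walk whose steps $\xi_i$ have a finite negative mean, the all-time maximum has a finite mean if and only if $\E(\xi_1^+)^2<\infty$ \cite{KW}.
\end{itemize}

\begin{lem}\label{A1}
Suppose (H1). Let $\la=\int J$ if $\alpha=0$, and $\la=\infty$ if $\alpha>0$.
\begin{itemize}
\item[\rm(i)] For $t>0$ the law of $S_t$ is $e^{-\la t}\de_{\{0\}}+p_t(x)dx$, and \eqref{minor} holds.
\item[\rm(ii)] $\|P_tG\|\to0$ as $t\to\infty$ for each bounded Borel function $G$ with $G(\pm\infty)=0$.
\item[\rm(iii)] If \eqref{moment} fails, then $\rho_b\equiv1$ for all $b>0$.
\item[\rm(iv)] If \eqref{moment} holds, then $\E\sup_{r\le t}|S_r|\le C(1+t)$. Moreover, for each $b>0$, $\rho_b(\infty)=0$, and $\int_0^\infty\rho_b<\infty$ if and only if $\int y^2J(y)dy<\infty$.
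\end{itemize}
\end{lem}
\begin{proof}
(i) If $\alpha>0$, both assertions follow by splitting off the Brownian part. Let $\alpha=0$. For any even, bounded, integrable $J_0$ with $0\le J_0\le J$ and $\int J_0>0$, the process $S$ is the sum of a compound Poisson process with kernel $J_0$ and an independent process $S'$. So the singular part of the law of $S_t$ has mass at most $e^{-t\int J_0}$. Letting $J_0\uparrow J$ gives the decomposition; when $\la<\infty$, the atom is the event that no jump occurs.

The function $J_0\ast J_0$ is continuous and positive at $0$. Hence, on any given compact interval, some even convolution power of $J_0$ is bounded below by a positive constant. The laws of $S'_t$, $t\in[1,R]$, are tight, so \eqref{minor} follows.

(ii) This follows from the Kolmogorov-Rogozin inequality, by which $\sup_x\P(|S_t-x|\le R)\to0$ for each $R$.

(iii) By the Borel-Cantelli lemma, $\limsup|S_n|/n=\infty$ a.s. By symmetry and the zero-one law, $\liminf S_n/n=-\infty$ a.s.

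(iv) The first claim follows from L\'evy's maximal inequality, and the second from $S_t/t\to0$. Let $M=-\inf_{r\ge0}(S_r+br)$, and let $M'\le M$ be the same quantity with $r$ restricted to the integers. Apply the strong Markov property at the first time that $S_r+br<-y$. By symmetry, we get $\P(M>y)\le2\P(M'>y-b)$. So $\int_0^\infty\rho_b=\E M$ is finite exactly when $\E M'$ is, and \cite{KW} applies.
\end{proof}

\begin{lem}\label{A2}
Suppose (H1) and \eqref{moment}. For all $\eta,\ep,R>0$ there is $T$ such that
\[
\E\exp\Big(-\eta\int_0^T\one_E(x+S_r)dr\Big)\le\ep
\]
for all $|x|\le R$ and all Borel sets $E\subset[-R,R]$ with $|E|\ge\eta$.
\end{lem}
\begin{proof}
Let $\tau_1<\tau_2<\cdots$ be the even integer times at which $|S|\le1$. They are finite a.s. by \cite{CF}, and they do not depend on $x$ or $E$. Put $O_j=\int_{\tau_j+1}^{\tau_j+2}\one_E(x+S_r)dr\in[0,1]$. Given the past up to $\tau_j$, its mean is at least $k_{2R+2}\,\eta$ by \eqref{minor}. By convexity, the conditional mean of $e^{-\eta O_j}$ is at most $a=1-(1-e^{-\eta})k_{2R+2}\,\eta<1$. So the expectation in the lemma is at most $a^j+\P(\tau_j+2>T)$ for every $j$. Choose $j$, and then $T$, large.
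\end{proof}

\begin{lem}\label{A3}
Suppose (H1) and \eqref{moment}. For all $b,R>0$ there is $C$ such that, for every $G\in\G$ and every finite or infinite sequence with $a_{i+1}-a_i\ge b$,
\[
\sum_{i\ge0}\ \sup_{r\in[0,1],\,|y|\le R}\E G(S_{i+r}+a_i+y)\le C\|G\|_\G .
\]
\end{lem}
\begin{proof}
Fix $t_i\in[i,i+1]$ and $|y_i|\le R$, and put $W_i=S_{t_i}+a_i+y_i$. We have $G\le\sum_{k\ge0}G(k)\one_{\{k\le|\cdot|\le k+1\}}$ and $\sum_kG(k)\le\|G\|_\G$. So it suffices to bound the expected number of visits of $(W_i)$ to an arbitrary unit interval $B$.

Choose an integer $N$ such that, with probability at least $\frac12$, $S_r+b(r-1)>2R+1$ for all $r\ge N-1$. For $i\ge j+N$ we have $t_i-t_j\ge N-1$ and
\[
W_i-W_j\ge S_{t_i}-S_{t_j}+b(t_i-t_j-1)-2R .
\]
Hence, after a visit at index $j$, with conditional probability at least $\frac12$ there is no visit at any index $i\ge j+N$. The expected number of visits is therefore at most $2N$.
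\end{proof}

\end{document}
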